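\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{shuffle}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mot}{\mathfrak{m}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ser}[1]{\langle\langle #1\rangle\rangle}

\begin{document}
\title{A short proof of the block shuffle identities for multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2022, Hirose and Sato settled the cyclic insertion conjecture by proving the block shuffle identities for motivic multiple zeta values. We give a short proof of these identities, including the regularized case, by solving one difference equation. The same argument proves their conjectural analog for refined symmetric multiple zeta values.
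\end{abstract}

\maketitle

\section{Introduction}

For positive integers $k_1,\dots,k_d$ with $k_d\geq2$, the real number
\[
\zeta(k_1,\dots,k_d)\coloneqq\sum_{0<m_1<\cdots<m_d}\frac{1}{m_1^{k_1}\cdots m_d^{k_d}}
\]
is called a multiple zeta value of weight $k_1+\cdots+k_d$. A few families of these numbers, such as $\zeta(2n)$, $\zeta(\{2\}^n)$ and $\zeta(\{1,3\}^n)$, are rational multiples of powers of $\pi$. Borwein, Bradley and Broadhurst \cite{BBB} found numerically that
\[
\zeta(\{\{2\}^m,1,\{2\}^m,3\}^n,\{2\}^m)=\frac{1}{2n+1}\,\frac{\pi^{w}}{(w+1)!},
\]
where $w$ is the weight. Together with Lison\v{e}k they extended this to the cyclic insertion conjecture \cite{BBBL}, and Charlton \cite{Ch21} extended it further in terms of alternating blocks. Hirose and Sato \cite{HS} deduced all of these conjectures from one theorem, the block shuffle identity. Our aim is to give a short proof of that theorem.

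We first recall its statement. Let $\mathcal H$ be the ring of motivic periods of mixed Tate motives over $\mathbb Q$, and $\per\colon\mathcal H\to\mathbb C$ the period map. For $a_0,\dots,a_{n+1}\in\{0,1\}$, we write $I^{\mot}(a_0;a_1,\dots,a_n;a_{n+1})\in\mathcal H$ for the motivic iterated integral of $\frac{dz}{z-a_1},\dots,\frac{dz}{z-a_n}$ along the straight path from $a_0$ to $a_{n+1}$, with the tangent vectors $1$ at $0$ and $-1$ at $1$. An index is a finite sequence $\Bbbk=(k_1,\dots,k_d)$ of positive integers. It is called even or odd according to the parity of $\sum_i(k_i-1)$.

\begin{defn}[{Block notation, \cite{Ch21}}]
Cut the sequence $(0,a_1,\dots,a_n,1)$ between every two equal neighbors, and let $\Bbbk$ list the lengths of the pieces. Each odd index arises from exactly one sequence, and we put $I^{\mot}_{\mathrm{bl}}(\Bbbk)\coloneqq I^{\mot}(0;a_1,\dots,a_n;1)$. For instance, $I^{\mot}_{\mathrm{bl}}(2,3,3)=I^{\mot}(0;1,1,0,1,1,0;1)$.
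\end{defn}

Let $\mathfrak X\coloneqq\mathbb Q\langle x_1,x_2,\dots\rangle$ and $x_{\Bbbk}\coloneqq x_{k_1}\cdots x_{k_d}$. The subspaces $\mathfrak X_{\mathrm{od}}$, $\mathfrak X^+_{\mathrm{ev}}$ and $\mathfrak X'_{\mathrm{ev}}$ are spanned by the $x_{\Bbbk}$ for, respectively, the odd indices, the non-empty even indices, and the even indices having an entry greater than $1$. The block shuffle product is the bilinear operation on $\mathfrak X$ given by $u\diamond1=1\diamond u=u$ and
\begin{equation}\label{eq:product}
x_au\diamond x_bv=x_a(u\diamond x_bv)+x_b(x_au\diamond v)-s_{a+b}(u\diamond v),
\end{equation}
where $s_k$ is the linear map with $s_k(1)=0$ and $s_k(x_iw)=x_{i+k}w$.

\begin{defn}[{Block regularization, \cite{HS}}]
Put $\Gamma_1(x)\coloneqq\exp\bigl(\sum_{n\geq2}\zeta^{\mot}(n)(-x)^n/n\bigr)$. The linear maps $L_B^{\shuffle},L_B\colon\mathfrak X_{\mathrm{od}}\to\mathcal H$ are given by $L_B^{\shuffle}(x_{\Bbbk})\coloneqq I^{\mot}_{\mathrm{bl}}(\Bbbk)$ and
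\[
\Phi^{\shuffle}\coloneqq\sum_{\Bbbk:\,\mathrm{odd}}L_B^{\shuffle}(x_{\Bbbk})X_{\Bbbk},\qquad
\Phi=\sum_{\Bbbk:\,\mathrm{odd}}L_B(x_{\Bbbk})X_{\Bbbk}\coloneqq\Gamma_1(X_1)^{-2}\,\Phi^{\shuffle}\,\Gamma_1(-X_1)^{-2},
\]
where $X_1,X_2,\dots$ are non-commuting variables and $X_{\Bbbk}=X_{k_1}\cdots X_{k_d}$.
\end{defn}

We prove both forms of the main theorem of \cite{HS}.

\begin{thm}[{Block shuffle identity, the first form, \cite[Theorem 9]{HS}}]\label{thm:first}
If $u\in\mathfrak X'_{\mathrm{ev}}$ and $v\in\mathfrak X_{\mathrm{od}}$, then $L_B^{\shuffle}(u\diamond v)=0$.
\end{thm}

\begin{thm}[{Block shuffle identity, the second form, \cite[Theorem 10]{HS}}]\label{thm:second}
If $u\in\mathfrak X^+_{\mathrm{ev}}$ and $v\in\mathfrak X_{\mathrm{od}}$, then $L_B(u\diamond v)=0$.
\end{thm}

As a by-product, we obtain the analog for a closed path (Theorem \ref{thm:closed}). It was conjectured in \cite[Section 5.4]{HS}, where its real part was proved.

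\begin{rem}
Keilthy \cite{Kei21} had obtained the identity modulo products and terms with fewer blocks. To our knowledge, the only complete proof so far is that of \cite{HS}. It extends $\diamond$ to hyperlogarithms, establishes a differential formula for the extension, and applies the motivicity of the confluence relations. Two further arguments, one of which uses the regularized double shuffle relation, then deal with divergent words. More recently, Hirose and Sato \cite[Remark 1.10]{HSsand} recovered from Stokes' theorem the real-valued identity for convergent words when one factor is a single block. We use none of these results. Apart from standard analysis, we need only the coaction formula and Brown's description of its kernel \cite{Brown}, which are stated in Section \ref{subsec:motivic}.
\end{rem}

Our proof runs as follows. Theorem \ref{thm:second} says that $\Phi$ is primitive for the coproduct $\Delta$ dual to $\diamond$. This coproduct has an evident family of group-like elements $G(t)$. We solve a difference equation with coefficient $G(t)$ by an explicit series built from the Taylor coefficients of multiple polylogarithms. The behavior of the solution at infinity produces a periodic group-like element, and its first Fourier coefficient is a multiple of $\Phi$, with the gamma factors already in place. This gives the real-valued identity. A symmetry of the same periodic element lifts it to $\mathcal H$.

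\begin{rem}
Several ingredients are adapted from earlier work. The link between $\diamond$ and the hyperbolic tangent, which underlies Lemma \ref{lem:G}, is due to Keilthy \cite{Kei22}. The kernel \eqref{eq:kernel} deforms the quotient $\binom nt/\binom{n+t}{t}$ used in the telescoping proofs of the two-one formula and its relatives \cite{HHT,Zhao}. That formula was connected with blocks by Charlton \cite{Ch18}, and rewritten in terms of pairs of neighboring letters by Hirose and Sato \cite{HSbeta}, who also give a version with a continuous parameter. Our periodic element is an alternating relative of the generating series of multitangent functions \cite{Bou}, from whose first Fourier coefficient Hirose \cite{Hir} derived linear relations. Transporting a coproduct by the associator is the viewpoint of Deligne--Terasoma and Enriquez--Furusho on the harmonic product (see \cite{EF}). Finally, Proposition \ref{prop:rigid} is modeled on the full faithfulness of the Hodge realization of mixed Tate motives \cite{DG}.
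\end{rem}

The paper has three more sections. Section \ref{sec:series} rewrites the problem in an algebra with two generators. Section \ref{sec:difference} solves the difference equation. Section \ref{sec:proof} deduces Theorems \ref{thm:first} and \ref{thm:second}, and then treats the closed path.

\section{Generating series in two letters}\label{sec:series}

In this section we express the product $\diamond$ and the series $\Phi$ through two letters $S$ and $D$, which stand for ``same'' and ``different''. For a commutative $\mathbb Q$-algebra $K$, we regard $\mathcal R_K\coloneqq K\ser{X_1,X_2,\dots}$ as the subalgebra $K+K\ser{S,D}S$ of $K\ser{S,D}$ by setting
\[
X_k=D^{k-1}S.
\]
Both letters have degree $1$. Tensor products are completed, and maps are continuous, with respect to the degree.

\subsection{The block shuffle coproduct}

Using the pairing $\langle X_{\Bbbk},x_{\Bbbk'}\rangle=\delta_{\Bbbk,\Bbbk'}$, define the degree-preserving map
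\[
\Delta\colon\mathcal R_K\to\mathcal R_K\otimes\mathcal R_K,\qquad
\Delta F\coloneqq\sum_{\Bbbk,\Bbbk'}\langle F,x_{\Bbbk}\diamond x_{\Bbbk'}\rangle\,X_{\Bbbk}\otimes X_{\Bbbk'}.
\]
An element $F\in\mathcal R_K$ is primitive if $\Delta F=F\otimes1+1\otimes F$. It is group-like if it has constant term $1$ and $\Delta F=F\otimes F$.

\begin{lem}\label{lem:G}
The map $\Delta$ is an algebra homomorphism, and $X_1$ and $X_2$ are primitive. For $t\in\mathbb C^\times$, the element
\[
G(t)\coloneqq(t-D-S)^{-1}(t-D+S)
\]
belongs to $\mathcal R_{\mathbb C}$ and is group-like.
\end{lem}

\begin{proof}
The dual form of \eqref{eq:product} is
\[
\Delta(X_kW)=(X_k\otimes1+1\otimes X_k)\Delta W-\sum_{a+b+c=k}(X_a\otimes X_b)\Delta(X_cW)\qquad(W\in\mathcal R_K),
\]
where $a,b,c\geq1$. The case $W=1$ shows that $X_1$ and $X_2$ are primitive. Comparing the general case with it, we get $\Delta(X_kW)=\Delta(X_k)\Delta(W)$ by induction on $k$. For $X\coloneqq\sum_kt^{-k}X_k=(t-D)^{-1}S$, the case $W=1$ gives $(1+X\otimes X)\Delta X=X\otimes1+1\otimes X$, that is,
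\[
(1+X\otimes X)\,\Delta(1\pm X)=(1\pm X)\otimes(1\pm X).
\]
Hence $(1-X)^{-1}(1+X)=G(t)$ is group-like.
\end{proof}

In particular, the group-like elements of $\mathcal R_{\mathbb C}$ form a group. This group contains $e^{aS}$ for all $a\in\mathbb C$ and is closed under coefficientwise limits.

\subsection{The transported coproduct}

Let $\mathcal Z=\bigoplus_{N\geq0}\mathcal Z_N\subset\mathcal H$ be the algebra of motivic multiple zeta values, graded by weight, so that $\mathcal Z_0=\mathbb Q$ and $\mathcal Z_1=0$. For $a_0,\dots,a_n\in\{0,1\}$, let $[a_0,\dots,a_n]$ be the word of length $n$ whose $i$-th letter is $S$ if $a_{i-1}=a_i$, and $D$ otherwise. If the sequence has block lengths $\Bbbk$, then $[a_0,\dots,a_n]S=X_{\Bbbk}$. Put
\[
\Psi\coloneqq\sum_{n\geq0}\ \sum_{a_1,\dots,a_n}I^{\mot}(0;a_1,\dots,a_n;1)\,[0,a_1,\dots,a_n,1],\qquad
\Theta\coloneqq\Gamma_1(S)^{-2}\,\Psi\,\Gamma_1(-S)^{-2}.
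\]
Then $\Phi^{\shuffle}=\Psi S$ and $\Phi=\Theta S$. Let $\varphi$ be the $\mathcal Z$-algebra endomorphism of $\mathcal Z\ser{S,D}$ with
\[
\varphi(S)=S,\qquad\varphi(D)=\Theta.
\]
It preserves $\mathcal R_{\mathcal Z}$, and $\varphi(X_2)=\Phi$.

The series $\Theta$ begins with $D$, and its coefficients in degree $N+1$ lie in $\mathcal Z_N$. Thus $\varphi=\mathrm{id}+\sum_{N\geq1}\varphi_N$, where $\varphi_N$ raises the degree by $N$ and its matrix in the basis of words has entries in $\mathcal Z_N$. The inverse of $\varphi$ therefore exists and has the same form. Hence the algebra homomorphism
\[
\Delta'\coloneqq(\varphi\otimes\varphi)^{-1}\circ\Delta\circ\varphi\colon\mathcal R_{\mathcal Z}\to\mathcal R_{\mathcal Z}\otimes\mathcal R_{\mathcal Z}
\]
decomposes as $\Delta'=\Delta+\sum_{N\geq2}\Delta'_N$, where $\Delta'_N$ raises the degree by $N$ and has entries in $\mathcal Z_N$. Since $X_2$ is primitive,
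\begin{equation}\label{eq:goal}
\Phi\text{ is primitive}\quad\Longleftrightarrow\quad\Delta'_N(X_2)=0\text{ for all }N\geq2.
\end{equation}

\section{A difference equation for the block shuffle coproduct}\label{sec:difference}

Throughout this section we replace $\Gamma_1$, $\Psi$, $\Theta$ and $\varphi$ by their images under the period map, without changing the notation. The variable $t$ is real. Limits and $O$-estimates in $\mathbb C\ser{S,D}$ are taken coefficientwise, and a function of $S$ means its Taylor series at $0$. For $t\notin\mathbb Z$, put
\[
Q(t)\coloneqq\sin\pi(t-S)-D\,\frac{\pi^2S}{\sin\pi S}
\]
and
\begin{equation}\label{eq:C}
C(t)\coloneqq Q(t)^{-1}Q(1-t)=1+2\cos(\pi t)\,Q(t)^{-1}\sin\pi S\ \in\mathcal R_{\mathbb C}.
\end{equation}
The goal of the section is the following statement.

\begin{thm}\label{thm:sine}
For $t\in\mathbb R\setminus\mathbb Z$, the element $\varphi(C(t))$ is group-like.
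\end{thm}

\subsection{Construction of a solution}

We write $\nu_n\coloneqq n+S$ and fix $\varepsilon\coloneqq1/6$.

\begin{lem}\label{lem:pq}
There are $p_n,q_n\in\mathbb C\ser{S,D}$ $(n\geq0)$, with $p_0=1$, $q_0=0$ and no constant terms for $n\geq1$, such that, with $\rho_n\coloneqq\nu_nq_n$,
\begin{equation}\label{eq:rec}
\nu_np_n=p_nS+q_nD,\qquad\rho_n-\rho_{n+1}=p_nD+q_nS\qquad(n\geq0)
\end{equation}
and
\begin{equation}\label{eq:growth}
\rho_n=-\Psi\,\frac{n^{-S}}{\Gamma(1-S)}+O(n^{\varepsilon-1}),\qquad p_n=O(n^{\varepsilon-2})\qquad(n\to\infty).
\end{equation}
\end{lem}

\begin{proof}
Let $L(z)=\sum I(0;a_1,\dots,a_n;z)\,e_{a_1}\cdots e_{a_n}$ be the generating series of the regularized iterated integrals from $0$ to $z$. Recall that $z^{-e_0}L(z)$ is holomorphic on $\mathbb C\setminus[1,\infty)$ with value $1$ at $0$, and that in this domain
\[
L(z)=\Bigl(\sum I(0;a_1,\dots,a_n;1)\,e_{a_1}\cdots e_{a_n}\Bigr)(1-z)^{e_1}+O(|1-z|^{1-\varepsilon})\qquad(z\to1).
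\]
For $b\in\{0,1\}$, let $U_b(z)$ be the sum of $I(0;a_1,\dots,a_n;z)\,[a_0,\dots,a_n]$ over all $n\geq0$ and all sequences with $a_0=0$ and $a_n=b$. Differentiation removes the last letter $a_n$ from the integral, so
\[
zU_0'=U_0S+U_1D,\qquad(z-1)U_1'=U_0D+U_1S.
\]
By the behavior of $L$ at $0$, we can write $U_0=z^S\sum_np_nz^n$ and $U_1=z^S\sum_nq_nz^n$ with $p_0=1$ and $q_0=0$. The empty word occurs only in $p_0$, and the differential equations become \eqref{eq:rec}.

Next, $U_0D+U_1S=\sum I(0;a_1,\dots,a_n;z)\,[0,a_1,\dots,a_n,1]$, which equals $\Psi(1-z)^S+O(|1-z|^{1-\varepsilon})$ by the behavior of $L$ at $1$. Therefore
\[
\sum_n\rho_nz^n=z^{1-S}U_1'=-\Psi\,(1-z)^{S-1}+O(|1-z|^{-\varepsilon}).
\]
A holomorphic function on $\mathbb C\setminus[1,\infty)$ which is $O(|1-z|^{-\varepsilon})$ near $1$ has Taylor coefficients $O(n^{\varepsilon-1})$ \cite[Theorem 1]{FO}. The coefficient of $z^n$ in $(1-z)^{S-1}$ is $n^{-S}\Gamma(1-S)^{-1}(1+O(1/n))$ by Stirling's formula. This gives the estimate for $\rho_n$, and so $q_n=O(n^{\varepsilon-1})$. The estimate for $p_n$ follows from $np_n=q_nD+p_nS-Sp_n$ by induction on the degree.
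\end{proof}

We sum these coefficients against the kernel
\begin{equation}\label{eq:kernel}
c_n(t)\coloneqq\prod_{m>n}\Bigl(1-\frac{t^2}{\nu_m^2}\Bigr)=\frac{\Gamma(1+\nu_n)^2}{\Gamma(1+\nu_n+t)\,\Gamma(1+\nu_n-t)}\ \in\mathbb C[[S]].
\end{equation}
Namely, we put
\[
h(t)\coloneqq\sum_{n\geq0}h_n(t),\qquad h_0\coloneqq c_0,\qquad h_n\coloneqq c_n\cdot(p_n+t\nu_n^{-1}q_n)\quad(n\geq1).
\]
For fixed $t$ we have $c_n=1+O(1/n)$, so the series converges by \eqref{eq:growth}. Its constant term is $\sin(\pi t)/(\pi t)$, so $h(t)$ is invertible for $t\notin\mathbb Z$.

\begin{lem}\label{lem:reflection}
The functions $y_\pm(t)\coloneqq h(t)\cdot(t-D\pm S)$ satisfy
\[
y_+(1-t)=y_+(t),\qquad y_-(-1-t)=y_-(t).
\]
\end{lem}

\begin{proof}
Let $n\geq1$. Eliminating $q_nD$ and $p_nD$ by \eqref{eq:rec}, we find
\[
h_n\cdot(t-D)=c_n\cdot\bigl((q_n+t\nu_n^{-1}p_n)S+\rho_{n+1}-(1-t^2\nu_n^{-2})\rho_n\bigr).
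\]
Since $(1-t^2\nu_n^{-2})c_n=c_{n-1}$, adding $\pm h_nS$ gives
\[
h_n\cdot(t-D\pm S)=(\nu_n\pm t)c_n\,b_n^\pm+c_n\rho_{n+1}-c_{n-1}\rho_n,\qquad b_n^\pm\coloneqq\nu_n^{-1}(q_n\pm p_n)S.
\]
As $\rho_1=-D$, we also have $h_0\cdot(t-D\pm S)=(\nu_0\pm t)c_0\,b_0^\pm+c_0\rho_1$ with $b_0^\pm\coloneqq\pm1$. The sum over $n\leq N$ telescopes, and $(c_N-1)\rho_{N+1}\to0$. Hence
\[
y_\pm(t)=\lim_{N\to\infty}\Bigl(\rho_{N+1}+\sum_{n=0}^N\frac{\Gamma(1+\nu_n)^2}{\Gamma(\nu_n\pm t)\,\Gamma(\nu_n+1\mp t)}\,b_n^\pm\Bigr),
\]
and every term is invariant under $t\mapsto\pm1-t$.
\end{proof}

\subsection{Behavior of the solution at infinity}

For large $t$, only the term $n=0$ and the terms with $n$ of size about $t^2$ contribute to $h(t)$. The next lemma makes this precise.

\begin{lem}\label{lem:kernel}
As $t\to+\infty$, we have $t^{1+2S}c_0(t)=\pi^{-1}\Gamma(1+S)^2\sin\pi(t-S)+O(t^{-1})$ and, uniformly in $n$,
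\[
c_n(t)=\begin{cases}O(t^{-5/2})&1\leq n<t^{3/2},\\ e^{-t^2/n}+O(t^{-1})&n\geq t^{3/2}.\end{cases}
\]
\end{lem}

\begin{proof}
By Cauchy's inequalities, it suffices to prove the estimates uniformly when $S$ is replaced by a complex number $x$ with $|x|\leq1/4$. The reflection formula and Stirling's formula give
\[
c_0=\Gamma(1+x)^2\,\frac{\sin\pi(t-x)}{\pi}\,\frac{\Gamma(t-x)}{\Gamma(1+t+x)}
=\Gamma(1+x)^2\,\frac{\sin\pi(t-x)}{\pi}\,t^{-1-2x}\bigl(1+O(t^{-1})\bigr).
\]
This is the first claim. It also shows that $c_1=c_0/(1-t^2/(1+x)^2)=O(t^{-5/2})$.

For $n\geq M\coloneqq\lceil t^{3/2}\rceil$, the product in \eqref{eq:kernel} gives
\[
\log c_n=-\frac{t^2}{n}+O\Bigl(\frac{t^2}{n^2}+\frac{t^4}{n^3}\Bigr)=-u+O(u/t),\qquad u\coloneqq\frac{t^2}{n}\leq\sqrt t.
\]
Thus $c_n=e^{-u}(1+O(u/t))=e^{-u}+O(t^{-1})$, and $c_M=O(e^{-\sqrt t/2})$.

Finally, $c_{n-1}=(1-t^2/(n+x)^2)c_n$. The factor has absolute value at most $1$ exactly when $\operatorname{Re}\bigl((n+x)^2\bigr)\geq t^2/2$, and this real part increases with $n$. So the sequence $|c_n|$ is first non-increasing and then non-decreasing. For $1\leq n\leq M$ it follows that $|c_n|\leq\max(|c_1|,|c_M|)=O(t^{-5/2})$.
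\end{proof}

\begin{lem}\label{lem:limit}
As $t\to+\infty$, we have $y_+(t)\,t^{2S}=P(t)+o(1)$, where
\[
P(t)\coloneqq\Gamma(1+S)^2\,\frac{\sin\pi(t-S)}{\pi}-\Psi\,\frac{\Gamma(1+S)}{\Gamma(1-S)}.
\]
\end{lem}

\begin{proof}
The coefficients of $t^{\pm2S}$ are polynomials in $\log t$, so $y_+(t)t^{2S}=t\,h(t)t^{2S}(1+o(1))$. Since $P$ is bounded, it is enough to show that $t\,h(t)t^{2S}=P(t)+o(1)$.

We use \eqref{eq:growth} and Lemma \ref{lem:kernel}. The term $h_0$ gives the first term of $P(t)$. For $n\geq1$ we have $th_n=c_n\cdot(tp_n+t^2\nu_n^{-2}\rho_n)$. The sum of these terms over $n<t^{3/2}$ is $O(t^{-1/2})$. For $n\geq t^{3/2}$,
\[
th_n=-\Psi\,\frac{t^2n^{-2-S}e^{-t^2/n}}{\Gamma(1-S)}+O(tn^{\varepsilon-2}),
\]
and the errors add up to $O(t^{-1/4})$. Hence, with $f(u)\coloneqq u^{-2-S}e^{-1/u}$,
\[
\sum_{n\geq1}th_n\,t^{2S}=-\Psi\,\Gamma(1-S)^{-1}\sum_{n\geq t^{3/2}}\frac1{t^2}f\Bigl(\frac n{t^2}\Bigr)+o(1).
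\]
The coefficients of $f$ are integrable and of bounded variation on $(0,\infty)$. The Riemann sum on the right therefore tends to $\int_0^\infty f(u)\,du=\Gamma(1+S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sine}]
For invertible $A,B\in\mathbb C\ser{S,D}$, write $A\sim B$ if $A^{-1}B$ is a group-like element of $\mathcal R_{\mathbb C}$. This is an equivalence relation. Since $y_-(t)^{-1}y_+(t)=G(t)$, Lemmas \ref{lem:G} and \ref{lem:reflection} give
\[
y_+(t)\sim y_-(t)=y_-(-1-t)\sim y_+(-1-t)=y_+(t+2)\qquad(t\notin\mathbb Z).
\]
Together with $y_+(t)=y_+(1-t)$, this shows that for every large integer $N$,
\[
y_+(t+2N)\,(t+2N)^{2S}\sim y_+(1-t+2N)\,(1-t+2N)^{2S}.
\]
The function $P$ has period $2$, and $P(t)$ is invertible. Letting $N\to\infty$, we get $P(t)\sim P(1-t)$ from Lemma \ref{lem:limit}.

Now $\Gamma(1+S)=e^{-\gamma S}\Gamma_1(S)$, where $\gamma$ is Euler's constant, and $\Gamma_1(S)\Gamma_1(-S)=\pi S/\sin\pi S$. Substituting $\Psi=\Gamma_1(S)^2\,\Theta\,\Gamma_1(-S)^2$, we obtain
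\[
\pi P(t)=\Gamma_1(S)^2\,\varphi(Q(t))\,e^{-2\gamma S}.
\]
Therefore $\varphi(C(t))=e^{-2\gamma S}P(t)^{-1}P(1-t)\,e^{2\gamma S}$ is group-like.
\end{proof}

\section{Proof of the block shuffle identity}\label{sec:proof}

\subsection{Proof of the real-valued identity}

We first read off two properties of the period $\per\Delta'$ from Theorem \ref{thm:sine}, which can be restated as
\begin{equation}\label{eq:DeltaC}
(\per\Delta')\,C(t)=C(t)\otimes C(t)\qquad(t\in\mathbb R\setminus\mathbb Z).
\end{equation}
In view of \eqref{eq:goal}, the first of them is the real-valued version of Theorem \ref{thm:second}.

\begin{prop}\label{prop:periods}
Let $N\geq2$.
\begin{enumerate}
\item We have $\per\Delta'_N(X_2)=0$.
\item If $N$ is odd, then $\per\Delta'_N=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $\xi\coloneqq e^{-\pi it}$, and in this proof let $\mu\coloneqq2\pi i$. Then
\begin{align*}
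2i\xi\,Q(t)\,e^{\pi iS}&=1-\xi D\frac{\mu^2S}{1-e^{-\mu S}}-\xi^2e^{\mu S},\\
2i\xi\,Q(1-t)\,e^{-\pi iS}&=1-\xi D\frac{\mu^2S}{e^{\mu S}-1}-\xi^2e^{-\mu S}.
\end{align*}
The second line exceeds the first by $\xi\mu^2X_2+2\xi^2\sinh\mu S$. Hence the coefficients of $E\coloneqq e^{-\pi iS}C(t)e^{-\pi iS}$ are rational functions of $\xi$, with the expansion at $\xi=0$
\begin{equation}\label{eq:Fourier}
E=1+\mu^2X_2\,\xi+(\mu^2Y+2\sinh\mu S)\,\xi^2+\cdots,\qquad Y\coloneqq D\frac{\mu^2S}{1-e^{-\mu S}}DS.
\end{equation}
By \eqref{eq:DeltaC} and $\Delta'S=S\otimes1+1\otimes S$, the equality $(\per\Delta')E=E\otimes E$ holds for infinitely many $\xi$, hence identically. The coefficient of $\xi$ gives $(\per\Delta')X_2=X_2\otimes1+1\otimes X_2$.

(2) Let $\sigma$ be the automorphism $S\mapsto-S$, $D\mapsto-D$. Since $\sigma Q(t)=-Q(-t)$ and $Q$ has period $2$, we have $\sigma C(t)=C(-t)$. By \eqref{eq:DeltaC}, the two algebra homomorphisms
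\[
\per\Delta'\qquad\text{and}\qquad(\sigma\otimes\sigma)\circ(\per\Delta')\circ\sigma=\Delta+\sum_{N\geq2}(-1)^N\per\Delta'_N
\]
agree on every $C(t)$. It remains to see that the $C(t)$ generate $\mathcal R_{\mathbb C}$ modulo terms of degree $>n$, for each $n$. Modulo products of two or more $X_k$'s, formula \eqref{eq:C} reads
\[
C(t)-1\equiv2\cos(\pi t)\,(\sin\pi t-\pi D)^{-1}\pi S=2\cos(\pi t)\sum_{k\geq1}\Bigl(\frac{\pi}{\sin\pi t}\Bigr)^kX_k.
\]
By the Vandermonde determinant, each of $X_1,\dots,X_n$ is thus a linear combination of the elements $C(t)-1$, up to such products and terms of degree $>n$. These combinations generate the truncated algebra, because its augmentation ideal is nilpotent.
\end{proof}

\subsection{Proof of the motivic identity}\label{subsec:motivic}

We now show that the entries of $\Delta'$ are determined by their periods. Recall that $I^{\mot}(a_0;a_1,\dots,a_n;a_{n+1})$ vanishes if $a_0=a_{n+1}$ and $n\geq1$, and is unchanged when every $a_i$ is replaced by $1-a_i$. We use the following two results from \cite{Brown}.

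\begin{enumerate}
\item[(A)] (The Goncharov--Brown coaction formula, \cite[Theorem 2.4 and Section 3.1]{Brown}.) Let $r\geq3$ be odd, and let $\lambda\colon\mathcal Z_r\to\mathbb Q$ be a linear form that vanishes on products of elements of positive weight. Then there is a derivation $\partial_\lambda$ of $\mathcal Z$ which sends $I^{\mot}(a_0;a_1,\dots,a_n;a_{n+1})$ to
\[
\sum_{j=0}^{n-r}\lambda\bigl(I^{\mot}(a_j;a_{j+1},\dots,a_{j+r};a_{j+r+1})\bigr)\,I^{\mot}(a_0;a_1,\dots,a_j,a_{j+r+1},\dots,a_n;a_{n+1}).
\]
\item[(B)] (\cite[Theorem 3.3]{Brown}.) For $N\geq2$, the elements of $\mathcal Z_N$ killed by all $\partial_\lambda$ with $r<N$ are exactly the rational multiples of $\zeta^{\mot}(N)$.
\end{enumerate}

We let $\partial_\lambda$ act on the coefficients of a series, and on the matrix entries of a linear map.

\begin{lem}\label{lem:coaction}
Let $r$ and $\lambda$ be as in \textup{(A)}. If $\Delta'_r=0$, then $\partial_\lambda\Delta'=0$.
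\end{lem}

\begin{proof}
A term in (A) vanishes unless $a_j\neq a_{j+r+1}$. In that case, deleting $a_{j+1},\dots,a_{j+r}$ replaces the factor $[a_j,\dots,a_{j+r+1}]$ of the word $[a_0,\dots,a_{n+1}]$ by $D$, and the argument of $\lambda$ is the coefficient of this factor in $\Psi$. Hence $\partial_\lambda\Psi=\delta_0\Psi$, where $\delta_0$ is the $\mathcal Z$-linear derivation that kills $S$ and sends $D$ to the image under $\lambda$ of the degree $r+1$ part of $\Psi$.

We have $\partial_\lambda\zeta^{\mot}(r)=\lambda(\zeta^{\mot}(r))$, and $\partial_\lambda\zeta^{\mot}(n)=0$ for $n\neq r$ by (A) and (B). As $r$ is odd, it follows that $\partial_\lambda\Gamma_1(\pm S)^{-2}=\pm\kappa S^r\Gamma_1(\pm S)^{-2}$ with $\kappa\coloneqq2\lambda(\zeta^{\mot}(r))/r$. Therefore
\[
\partial_\lambda\Theta=\delta\Theta,\qquad\text{where}\quad\delta F\coloneqq\delta_0F+\kappa(S^rF-FS^r).
\]
The derivation $\delta$ raises the degree by $r$. It kills $S$, and so preserves $\mathcal R_{\mathcal Z}$. Since $\partial_\lambda-\delta$ is a derivation that kills $S$ and $\Theta$, it kills $\varphi(W)$ for every word $W$. In terms of matrices, $\partial_\lambda\varphi=\delta\circ\varphi$. The entries of $\Delta$ are rational, so the Leibniz rule gives
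\[
\partial_\lambda\Delta'=(\varphi\otimes\varphi)^{-1}\circ T\circ\varphi,\qquad
T\coloneqq\Delta\circ\delta-(\delta\otimes1+1\otimes\delta)\circ\Delta.
\]
The map $T$ raises the degree by exactly $r$. Comparing the parts that raise the degree by $r$, we find $T=\partial_\lambda\Delta'_r=0$.
\end{proof}

\begin{prop}\label{prop:rigid}
For $N\geq2$, the entries of $\Delta'_N$ lie in $\mathbb Q\,\zeta^{\mot}(N)$. They vanish if $N$ is odd.
\end{prop}

\begin{proof}
We use induction on $N$. By the induction hypothesis and Lemma \ref{lem:coaction}, the entries of $\Delta'_N$ are killed by all $\partial_\lambda$ with $r<N$. So they lie in $\mathbb Q\,\zeta^{\mot}(N)$ by (B). The period map is injective on this space, and thus Proposition \ref{prop:periods} (2) gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:first} and \ref{thm:second}]
By Propositions \ref{prop:periods} (1) and \ref{prop:rigid}, we have $\Delta'_N(X_2)=0$ for all $N\geq2$. So $\Phi$ is primitive by \eqref{eq:goal}. This means that $\langle\Phi,u\diamond v\rangle=0$ for all non-empty words $u$ and $v$, which proves Theorem \ref{thm:second}.

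Moreover, with $Z\coloneqq X_1\otimes1+1\otimes X_1$,
\[
\Delta\Phi^{\shuffle}=\Gamma_1(Z)^2\,(\Phi\otimes1+1\otimes\Phi)\,\Gamma_1(-Z)^2.
\]
In each monomial on the right, one of the two tensor factors is a power of $X_1$. No word in $\mathfrak X'_{\mathrm{ev}}$ or $\mathfrak X_{\mathrm{od}}$ is a power of $x_1$, so Theorem \ref{thm:first} follows.
\end{proof}

\subsection{The analog for refined symmetric multiple zeta values}

The proof above used the coefficient of $\xi$ in \eqref{eq:Fourier}. We close by showing that the coefficient of $\xi^2$ gives the conjecture of \cite[Section 5.4]{HS}.

From now on $\mu\in\mathcal H^\times$ is the motivic $2\pi i$. Let $\beta$ be the path that goes straight from $0$ to $1$, turns once counterclockwise around $1$, and returns straight to $0$. Following \cite{HS}, put
\[
\Phi^{\circ,\shuffle}\coloneqq\sum_{n\geq1}\ \sum_{a_1,\dots,a_n}I^{\mot}_\beta(0;a_1,\dots,a_n;0)\,[0,a_1,\dots,a_n,0]\,S,\qquad
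\Phi^\circ\coloneqq\Gamma_1(X_1)^{-2}\,\Phi^{\circ,\shuffle}\,\Gamma_1(-X_1)^{-2},
\]
and $L_B^\circ(w)\coloneqq\langle\Phi^\circ,w\rangle$ for $w\in\mathfrak X^+_{\mathrm{ev}}$.

\begin{thm}\label{thm:closed}
We have
\[
L_B^\circ(u\diamond v)=\begin{cases}0&u\in\mathfrak X'_{\mathrm{ev}},\ v\in\mathfrak X^+_{\mathrm{ev}},\\ \mu^2L_B(u)L_B(v)&u,v\in\mathfrak X_{\mathrm{od}}.\end{cases}
\]
\end{thm}

\begin{proof}
Apply the path composition formula to the three parts of $\beta$. The turn around $1$ contributes $\mu^m/m!$ for a run of $m$ ones, and the terms with $m=0$ cancel. Thus
\[
\Phi^{\circ,\shuffle}=\Psi\,\frac{e^{\mu S}-1}{S}\,\Psi S.
\]
Euler's formula for $\zeta^{\mot}(2n)\in\mathbb Q\mu^{2n}$ says that $\Gamma_1(S)\Gamma_1(-S)=\mu S/(e^{\mu S/2}-e^{-\mu S/2})$. It follows that $\Phi^\circ=\varphi(Y)$, where $Y$ is defined by \eqref{eq:Fourier} with the motivic $\mu$.

Put $V\coloneqq\mu^2Y+2\sinh\mu X_1$. The coefficient of $\xi^2$ in $(\per\Delta')E=E\otimes E$ is the image under $\per$ of
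\[
\Delta'V=V\otimes1+1\otimes V+\mu^4X_2\otimes X_2.
\]
By Proposition \ref{prop:rigid}, both sides have coefficients in $\mathbb Q[\mu]$, on which $\per$ is injective. So the equality holds over $\mathcal H$. Applying $\varphi\otimes\varphi$ and dividing by $\mu^2$, we see that
\[
\Delta\Phi^\circ-\Phi^\circ\otimes1-1\otimes\Phi^\circ-\mu^2\Phi\otimes\Phi
\]
involves only the monomials $X_1^a\otimes X_1^b$. Pairing with $u\otimes v$ gives the theorem.
\end{proof}

\end{document}
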